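\documentclass[12pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\mesh}{\operatorname{mesh}}

\title{Quadratic variation of random signed Takagi--Landsberg bridges
by conditioning Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das and Schied proved that the Faber--Schauder series with independent
Rademacher coefficients has quadratic variation $t$, almost surely and
uniformly in time, along each deterministic refining sequence of partitions
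with vanishing mesh. We give a short proof. Up to a constant factor, the
centered quadratic sums of this series are conditional expectations of those
of a Brownian motion, given the signs of its coefficients. The theorem then
follows from a reflection argument and Doob's $L^2$ inequality. No operators,
chaos expansions, hypercontractivity, or maximal inequalities for general
dependent sums are needed. The proof also gives an explicit error bound that
is uniform in time and over all finer partitions in the sequence.
\end{abstract}

\section{Introduction}

In 1940, L\'evy~\cite{Levy} showed that the sums of squared Brownian
increments over nested deterministic partitions of $[0,1]$ converge almost
surely to $1$, however slowly the mesh tends to zero. A symmetry lies behind
this result. Reflecting Brownian motion on one interval preserves its law, and
this makes the quadratic sums a backward martingale; see
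Doob~\cite[Chapter~VIII]{Doob} or Protter~\cite[Chapter~I, Theorem~28]{Protter}.
For partitions that are not nested, the rate matters. Dudley~\cite{Dudley}
found that a mesh of order $o(1/\log n)$ suffices, and Fern\'andez de la
Vega~\cite{Vega} that $O(1/\log n)$ does not.

F\"ollmer's pathwise It\^o calculus~\cite{Follmer} raises the question of
which other paths have a quadratic variation that is stable under a change of
partitions. Cont and Das~\cite{ContDasRoughness,ContDas} gave answers under
structural conditions on the partitions, such as balance. A natural test case
is the series $X$ obtained from the L\'evy--Ciesielski expansion of the
Brownian bridge by using random signs as coefficients. Its paths are signed
Takagi--Landsberg functions, and Mishura and Schied~\cite{MishuraSchied}
showed that each of them has dyadic quadratic variation $t$.
Cont~\cite{Cont} established the intrinsic quadratic roughness of $X$.

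Das and Schied~\cite[Theorem~2.4]{DasSchied} proved the full analogue of
L\'evy's theorem for $X$, and theirs is the only earlier proof known to us.
The difficulty is that reflection on an arbitrary interval does not preserve
the law of $X$. They expand the quadratic sums as Rademacher chaoses,
represent these by finite-rank operators, and compute the Hilbert--Schmidt
distances between the operators. Hypercontractivity converts these distances
into fourth-moment bounds. The maximal inequality of M\'oricz, Serfling, and
Stout~\cite{MSS} then gives convergence at each fixed time, and a monotonicity
argument gives uniformity.

We replace all of these steps by restoring the missing symmetry. Multiplying
each sign by the modulus of an independent normal variable, and adding a
linear term, turns $X$ into a Brownian motion $B$. If $\theta$ denotes the
array of signs and $\delta=v-u$, computing one mean and one variance gives
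\begin{equation}
  (X_v-X_u)^2-\delta+\delta^2
  =\frac\pi2\,\E\bigl[(B_v-B_u)^2-\delta\bigm|\theta\bigr].
  \label{eq:key}
\end{equation}
The same $B$ serves for all intervals, so a maximal inequality for the
quadratic sums of $B$ passes at once to $X$. We prove that inequality in full
rather than quote L\'evy's theorem. Beyond basic properties of Brownian motion
and conditional expectation, the argument uses only the L\'evy--Ciesielski
construction and Doob's $L^2$ inequality.

Both ingredients are classical, and our contribution is to observe that
together they prove the theorem. The reflection argument is the textbook one
cited above, applied in the supremum norm. Conditioning Gaussian variables on
their signs is the standard way to dominate Rademacher sums by Gaussian ones;
see Ledoux and Talagrand~\cite[Section~4.2]{LT} and, for comparisons of
polynomial chaoses, Kwapie\'n and Woyczy\'nski~\cite{KW}. In a related spirit,
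Poly and Zheng~\cite{PolyZheng} use auxiliary randomness and conditioning to
study almost-sure convergence on chaoses.

We state the theorem and two complements in Section~\ref{sec:results}. The
whole proof of the theorem occupies Sections~\ref{sec:lemmas}
and~\ref{sec:refining}, and the complements are proved in
Section~\ref{sec:complements}.

\section{Main results}
\label{sec:results}

After fixing notation, we state the result for refining partitions. We then
record what the same method gives without refinement and for more general
coefficients.

\subsection{The model and its quadratic sums}

For $\alpha=(n,k)$ with $n\ge0$ and $0\le k<2^n$, the Faber--Schauder function
$e_\alpha$ on $[0,1]$ is
\[
  e_\alpha(t):=2^{-n/2}\max\bigl\{0,\ (2^nt-k)\wedge(k+1-2^nt)\bigr\}.
\]
Sums over $\alpha$ are taken level by level. Given independent signs
$\theta=(\theta_\alpha)$ with $\Pp(\theta_\alpha=\pm1)=1/2$, the
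\emph{random signed Takagi--Landsberg bridge} of index $1/2$ is
\[
  X_t:=\sum_\alpha\theta_\alpha e_\alpha(t),\qquad 0\le t\le1.
\]
The tents of level $n$ do not overlap and have height $2^{-n/2-1}$. Hence the
series converges absolutely and uniformly, and $X$ is continuous.

We use the letter $\tau$ for finite deterministic partitions of $[0,1]$,
keeping $\pi$ for the number. We write $I\in\tau$ when $I=[u,v]$ joins two
consecutive points of $\tau$, and $\mesh(\tau)$ for the largest length $|I|$.
For a continuous path $x$, put
\[
  \Delta_Ix(t):=x(v\wedge t)-x(u\wedge t),
  \qquad
  [x]_\tau(t):=\sum_{I\in\tau}\bigl(\Delta_Ix(t)\bigr)^2,
\]
and define the uniform error
\[
  D_\tau(x):=\sup_{0\le t\le1}\bigl|[x]_\tau(t)-t\bigr|.
\]
By continuity, this supremum may be taken over rational $t$. A sequence
$(\tau_m)$ is \emph{refining} if each $\tau_{m+1}$ contains all points of
$\tau_m$.

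\subsection{Quadratic variation along refining partitions}

The second assertion below is \cite[Theorem~2.4]{DasSchied}. The first is a
quantitative form of it.

\begin{theorem}[Refining partitions]
\label{thm:main}
Let $(\tau_m)$ be a deterministic refining sequence. Then, for every $m$,
\begin{equation}
  \Bigl\|\sup_{n\ge m}D_{\tau_n}(X)\Bigr\|_{L^2}
  \le10\sqrt{\mesh(\tau_m)}.
  \label{eq:main}
\end{equation}
In particular, if $\mesh(\tau_m)\to0$, then
\[
  \lim_{m\to\infty}\ \sup_{0\le t\le1}\bigl|[X]_{\tau_m}(t)-t\bigr|=0
  \qquad\text{almost surely}.
\]
\end{theorem}

\begin{remark}
As in \cite{DasSchied}, the exceptional null set depends on the sequence.
Nothing is assumed about the rate of the mesh, the relative lengths of the
intervals, or the number of points added at each step.
\end{remark}

\subsection{Nonrefining partitions and subgaussian coefficients}

Das and Schied obtain two further convergence results at index $1/2$, both
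from the Hanson--Wright inequality: see \cite[Theorem~2.5(a) and
Remark~4]{DasSchied}. They attribute the first also to estimates of
Cont~\cite{Cont}. Conditioning recovers both results with explicit constants.
Neither is needed for Theorem~\ref{thm:main}.

\begin{proposition}[Nonrefining partitions]
\label{prop:mesh}
If $\tau$ is a partition with mesh $h$ and $0<r\le1$, then
\[
  \Pp\Bigl(D_\tau(X)>h+\frac\pi2r\Bigr)\le8e^{-r^2/(8h)}.
\]
Consequently, $D_{\tau_n}(X)\to0$ almost surely along every deterministic
sequence with $\mesh(\tau_n)=o(1/\log n)$.
\end{proposition}

\begin{proposition}[Subgaussian coefficients]
\label{prop:subgaussian}
Let $\zeta=(\zeta_\alpha)$ be independent centered variables of variance one,
and suppose that $\E\exp(\zeta_\alpha^2/K^2)\le2$ for some $K>0$ and all
$\alpha$. Then Theorem~\ref{thm:main} holds for
$Y:=\sum_\alpha\zeta_\alpha e_\alpha$, with $1+85K^2$ in place of $10$.
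\end{proposition}

\section{Proofs}
\label{sec:proofs}

We use the following two textbook results.

\smallskip\noindent
\emph{L\'evy--Ciesielski construction}~\cite{Ciesielski}. If $g$ and the
$\xi_\alpha$ are independent standard normal variables, then
$gt+\sum_\alpha\xi_\alpha e_\alpha(t)$ converges uniformly on $[0,1]$ almost
surely, and its sum is a standard Brownian motion.

\smallskip\noindent
\emph{Doob's inequality}~\cite[Chapter~II, \S1]{RevuzYor}. Let
$(N_s)_{s\le T}$ be a nonnegative submartingale that either has finitely many
time points or has continuous paths on $[0,T]$. Then
$\E\sup_sN_s^2\le4\,\E N_T^2$.

\subsection{Conditioning and reflection}
\label{sec:lemmas}

On an extension of the probability space, take independent standard normal
variables $g$ and $(g_\alpha)$ that are independent of $\theta$. The products
$\theta_\alpha|g_\alpha|$ are again independent standard normal variables, so
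\[
  B_t:=gt+\sum_\alpha\theta_\alpha|g_\alpha|\,e_\alpha(t)
\]
is a Brownian motion.

\begin{lemma}[Conditioning on the signs]
\label{lem:conditioning}
For every partition $\tau$, almost surely,
\[
  D_\tau(X)\le\mesh(\tau)+\frac\pi2\,\E\bigl[D_\tau(B)\bigm|\theta\bigr].
\]
\end{lemma}

\begin{proof}
Fix $0\le u\le v\le1$, and put $\delta:=v-u$ and
$c_\alpha:=e_\alpha(v)-e_\alpha(u)$. Then $\sum_\alpha|c_\alpha|<\infty$ and
\[
  B_v-B_u=g\delta+\sum_\alpha c_\alpha\theta_\alpha|g_\alpha|.
\]
Taking variances shows that $\sum_\alpha c_\alpha^2=\delta-\delta^2$. Given
$\theta$, the summands remain independent, and $|g_\alpha|$ has mean
$\sqrt{2/\pi}$ and variance $1-2/\pi$. Therefore
\begin{align*}
  \E[B_v-B_u\mid\theta]&=\sqrt{2/\pi}\,(X_v-X_u),\\
  \operatorname{Var}(B_v-B_u\mid\theta)
  &=\delta^2+\Bigl(1-\frac2\pi\Bigr)(\delta-\delta^2)
   =\delta-\frac2\pi(\delta-\delta^2).
\end{align*}
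Adding the square of the first line to the second gives \eqref{eq:key}.

Now fix $t$ and sum \eqref{eq:key} over the intervals $I\cap[0,t]$,
$I\in\tau$. Their lengths $\delta_I$ add up to $t$, so
\[
  [X]_\tau(t)-t+\sum_{I\in\tau}\delta_I^2
  =\frac\pi2\,\E\bigl[[B]_\tau(t)-t\bigm|\theta\bigr].
\]
Since $\sum_I\delta_I^2\le\mesh(\tau)$, the lemma follows by taking absolute
values and the supremum over rational $t$.
\end{proof}

\begin{lemma}[Brownian maximal inequality]
\label{lem:brownian}
For every Brownian motion $B$, every refining sequence $(\tau_n)$, and every
$m$,
\[
  \E\sup_{n\ge m}D_{\tau_n}(B)^2\le32\mesh(\tau_m).
\]
\end{lemma}

\begin{proof}
Write $Q_n:=[B]_{\tau_n}$ and $R_n:=D_{\tau_n}(B)$. We apply Doob's inequality
first in $t$ and then in $n$.

The process
\[
  Q_n(t)-t=\sum_{I\in\tau_n}\Bigl(\bigl(\Delta_IB(t)\bigr)^2-|I\cap[0,t]|\Bigr)
\]
is a continuous martingale in $t$, because each summand is one. At $t=1$ the
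summands are independent with variances $2|I|^2$. Hence
\begin{equation}
  \E R_n^2\le4\cdot2\sum_{I\in\tau_n}|I|^2\le8\mesh(\tau_n).
  \label{eq:one-partition}
\end{equation}

Next, let $\mathcal G_n:=\sigma(Q_n,Q_{n+1},\dots)$. Since $\tau_{n+1}$ refines
$\tau_n$, expanding the squares shows that $Q_n(t)-Q_{n+1}(t)$ is a finite sum
of products $\Delta_JB(t)\,\Delta_{J'}B(t)$ with distinct
$J,J'\in\tau_{n+1}$. Fix such a product, and reflect $B$ on $J$ by replacing
it with $B-2\Delta_JB$. This preserves the law of $B$, which is the sum of the
independent symmetric processes $\Delta_IB$, $I\in\tau_{n+1}$. For an interval
$I$ of any $\tau_k$ with $k\ge n+1$, the reflection changes the sign of
$\Delta_IB$ if $I\subseteq J$ and leaves it unchanged otherwise. Thus it fixes
$Q_{n+1},Q_{n+2},\dots$ and changes the sign of the product. The product
therefore has conditional mean zero given $\mathcal G_{n+1}$, and so
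\[
  Q_{n+1}(t)-t=\E[Q_n(t)-t\mid\mathcal G_{n+1}].
\]
Taking absolute values and the supremum over rational $t$, we get
$R_{n+1}\le\E[R_n\mid\mathcal G_{n+1}]$. For $N>m$, this says that
$R_N,R_{N-1},\dots,R_m$ is a submartingale for the filtration
$\mathcal G_N\subseteq\dots\subseteq\mathcal G_m$. By Doob's inequality and
\eqref{eq:one-partition},
\[
  \E\max_{m\le n\le N}R_n^2\le4\,\E R_m^2\le32\mesh(\tau_m).
\]
Monotone convergence as $N\to\infty$ completes the proof.
\end{proof}

\subsection{Quadratic variation along refining partitions}
\label{sec:refining}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $S_m:=\sup_{n\ge m}D_{\tau_n}(X)$ and $h:=\mesh(\tau_m)\le1$. The mesh does
not increase under refinement, so Lemma~\ref{lem:conditioning} gives
\[
  S_m\le h+\frac\pi2\,\E\Bigl[\sup_{n\ge m}D_{\tau_n}(B)\Bigm|\theta\Bigr].
\]
Conditional expectation is a contraction on $L^2$. By
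Lemma~\ref{lem:brownian}, therefore,
\[
  \|S_m\|_{L^2}\le h+\frac\pi2\sqrt{32h}\le10\sqrt h,
\]
which is \eqref{eq:main}. Finally, $S_m$ decreases to
$\limsup_nD_{\tau_n}(X)$. If the mesh tends to zero, this limit has $L^2$ norm
zero and hence vanishes almost surely.
\end{proof}

\begin{remark}
The symmetry of the signs enters at one point: it makes
$\theta_\alpha|g_\alpha|$ normal. For biased signs the conclusion is false
\cite[Theorem~2.6]{DasSchied}.
\end{remark}

\subsection{Nonrefining partitions and subgaussian coefficients}
\label{sec:complements}

\begin{proof}[Proof of Proposition~\ref{prop:mesh}]
Let $M_t:=[B]_\tau(t)-t$ and $\lambda:=r/(4h)$. For $|s|\le1/4$, we have
$\E e^{s(g^2-1)}=e^{-s}(1-2s)^{-1/2}\le e^{2s^2}$. Since $\lambda|I|\le1/4$
for every $I\in\tau$, independence of the increments gives
$\E e^{\pm\lambda M_1}\le e^{2\lambda^2h}$. Lemma~\ref{lem:conditioning},
conditional Jensen, and Doob's inequality for the submartingale
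$e^{\lambda|M_t|/2}$ now yield
\[
  \E\exp\Bigl(\frac{2\lambda}\pi\bigl(D_\tau(X)-h\bigr)\Bigr)
  \le\E e^{\lambda D_\tau(B)}
  \le4\,\E e^{\lambda|M_1|}
  \le8e^{2\lambda^2h}.
\]
By Markov's inequality, the probability in question is at most
$8e^{2\lambda^2h-\lambda r}=8e^{-r^2/(8h)}$. If $\mesh(\tau_n)=o(1/\log n)$,
these bounds are summable for each $r$, and the Borel--Cantelli lemma applies.
\end{proof}

It is known in far greater generality that a centered subgaussian variable is
a multiple of a conditional expectation of a Gaussian one; see van
Handel~\cite{vanHandel} and Song and Talagrand~\cite{SongTalagrand}. We also
need the conditional second moment, so we write down a coupling.

\begin{proof}[Proof of Proposition~\ref{prop:subgaussian}]
A union bound and the Borel--Cantelli lemma give
$\max_k|\zeta_{n,k}|=O(\sqrt n)$ almost surely, so $Y$ is continuous.

Fix $\alpha$. Let $G$ be an independent centered normal variable of variance
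$1/2$, and let $\varphi$ be the standard normal density. Since
$(x-y)^2\ge x^2/2-y^2$, the density $f$ of $\zeta_\alpha/K+G$ satisfies
\[
  f(x)=\pi^{-1/2}\,\E e^{-(x-\zeta_\alpha/K)^2}
  \le2\pi^{-1/2}e^{-x^2/2}\le3\varphi(x).
\]
Using an independent coin, let $\xi_\alpha$ equal $\zeta_\alpha/K+G$ with
probability $1/3$, and otherwise draw it independently from the density
$(3\varphi-f)/2$. Then $\xi_\alpha$ is standard normal. We do this
independently for all $\alpha$. With $a:=1/(3K)$, we obtain
\[
  \E[\xi_\alpha\mid\zeta]=a\zeta_\alpha,
  \qquad
  \E[\xi_\alpha^2-1\mid\zeta]=3a^2(\zeta_\alpha^2-1).
\]
Indeed, both identities hold up to additive constants by construction, and
taking expectations shows that the constants vanish.

Take a standard normal variable $g$ and independent symmetric signs
$(\varepsilon_\alpha)$, independent of each other and of all the variables
above. Consider the Brownian motions
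\[
  W_t:=gt+\sum_\alpha\xi_\alpha e_\alpha(t),
  \qquad
  W'_t:=gt+\sum_\alpha\varepsilon_\alpha\xi_\alpha e_\alpha(t).
\]
Let $u,v,\delta,c_\alpha$ be as in the proof of Lemma~\ref{lem:conditioning},
and put $\Lambda:=\sum_\alpha c_\alpha^2(\zeta_\alpha^2-1)$. Given $\zeta$, the
increment $W_v-W_u$ has mean $a(Y_v-Y_u)$ and variance
$\delta-a^2(\delta-\delta^2)+2a^2\Lambda$. The increment $W'_v-W'_u$ has mean
zero and variance $\delta+3a^2\Lambda$. Eliminating $\Lambda$ gives
\begin{align*}
  (Y_v-Y_u)^2-\delta+\delta^2
  &=9K^2\,\E\bigl[(W_v-W_u)^2-\delta\bigm|\zeta\bigr]\\
  &\quad-6K^2\,\E\bigl[(W'_v-W'_u)^2-\delta\bigm|\zeta\bigr].
\end{align*}
Summing over intervals as before, we find
\[
  D_\tau(Y)\le\mesh(\tau)
  +\E\bigl[9K^2D_\tau(W)+6K^2D_\tau(W')\bigm|\zeta\bigr].
\]
The proof of Theorem~\ref{thm:main} now applies, with
Lemma~\ref{lem:brownian} used for both $W$ and $W'$. The constant is at most
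$1+15\sqrt{32}\,K^2\le1+85K^2$.
\end{proof}

\end{document}
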